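\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ho}{\mathrm{h}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\Cpl}{\mathsf{Cpl}}
\newcommand{\D}{\mathsf{D}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
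\newtheorem{example}[theorem]{Example}

\title{Adelic Descent for Linear Categories and Algebraic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groechenig showed that perfect complexes on a Noetherian scheme $X$ can be glued from perfect complexes over Beilinson's co-simplicial ring of ad\`eles. We prove the statement one categorical level higher: small stable $\infty$-categories linear over $X$ satisfy effective adelic descent, with no restriction on the categories or on the dimension of $X$. We then show that a continuous invariant satisfies adelic descent if and only if it satisfies formal glueing, provided that $X$ has finite dimension or the invariant is truncated. Finally, maps from $X$ to an algebraic stack satisfy adelic descent if $X$ is excellent or the stack has quasi-separated diagonal. Examples show that these provisos cannot be omitted.
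\end{abstract}

\tableofcontents

\section*{Introduction}

A vector bundle on a smooth algebraic curve is trivial at the generic point and on the formal disc around every closed point. Comparing these trivialisations yields an invertible matrix of ad\`eles, from which the bundle can be recovered; this observation goes back to Weil. On a Noetherian scheme $X$ of arbitrary dimension the ad\`eles form a co-simplicial ring $\Ab_X^\bullet$, introduced by Beilinson \cite{Bei}. Writing $|\cdot|$ for the limit of a co-simplicial diagram, Weil's observation takes the following form \cite[Theorem 3.1]{Gro}.

\begin{theorem}[Groechenig]\label{thm:gro}
For a Noetherian scheme $X$, pullback is a symmetric monoidal equivalence $\Perf(X)\simeq|\Perf(\Ab_X^\bullet)|$.
\end{theorem}

In this article we show that the categories themselves can be glued from adelic data. For a quasi-compact and quasi-separated (qcqs) scheme $Y$, let $\St(Y)$ be the $\infty$-category of small, idempotent complete, stable $\infty$-categories with an action of $\Perf(Y)$.

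\begin{theorem}[Categorical Adelic Descent]\label{thm:cat}
For every Noetherian scheme $X$, base change is an equivalence of symmetric monoidal $\infty$-categories
$$\St(X)\simeq|\St(\Ab_X^\bullet)|.$$
In particular, $C\simeq|C\otimes_{\Perf(X)}\Perf(\Ab_X^\bullet)|$ for every $C\in\St(X)$.
\end{theorem}

Theorem \ref{thm:gro}, which our proof does not use, is the last assertion for the single object $C=\Perf(X)$. The harder half of Theorem \ref{thm:cat} says that every adelic descent datum of categories is effective. The categories need not be smooth, proper or bounded in any sense, and $X$ may have infinite dimension. The theorem persists after arbitrary base change, and it gives an adelic description of derived Azumaya algebras (Corollary \ref{cor:cat}).

One may ask which other invariants satisfy adelic descent. To give an exact answer we attach a simplicial scheme $Y_\bullet\to Y$ to each object $Y$ of a category $\Fl_X$ of flat $X$-schemes, in such a way that $X_\bullet=\Spec\Ab_X^\bullet$. Adelic descent for a presheaf $F$ means that $F(Y)\simeq|F(Y_\bullet)|$ for all $Y$. Formal glueing is the Beauville--Laszlo property along closed subsets of $X$, and continuity is compatibility with localisation at points of $X$ (Definition \ref{def:glue}).

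\begin{theorem}\label{thm:glue}
Let $X$ be a Noetherian scheme and $F$ a continuous presheaf of spaces on $\Fl_X$. Assume that $\dim X<\infty$, or that $F$ is $n$-truncated for some $n$. Then $F$ satisfies adelic descent if and only if it satisfies formal glueing.
\end{theorem}

The theorem is false without continuity, and it is false for untruncated presheaves in infinite dimension (Example \ref{ex:cont} and Proposition \ref{prop:infinite}). We use it to settle adelic descent for maps to algebraic stacks. In \cite{Gro} this was obtained from Tannaka duality, for stacks which have quasi-affine diagonal and are Noetherian or have a compactly generated derived category. Here algebraic stacks are those of \cite{Stacks}, with no separation or finiteness conditions.

\begin{theorem}\label{thm:stacks}
Let $X$ be a Noetherian scheme and $\Yy$ an algebraic stack. Consider the functor $\Yy(X)\to|\Yy(\Ab_X^\bullet)|$.
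\begin{itemize}
\item[(a)] It is fully faithful.
\item[(b)] It is an equivalence if the diagonal of $\Yy$ is quasi-separated, or if all the maps $\Oo_{X,x}\to\widehat\Oo_{X,x}$ are regular (for instance if $X$ is excellent).
\item[(c)] It is not an equivalence for $\Yy=B(\mathbb{G}_{a,\mathbb{Q}}/\Zb)$ and a certain normal local scheme $X$ of dimension $2$.
\end{itemize}
\end{theorem}

Thus Weil's description extends to torsors under any flat group scheme locally of finite type, affine or not (Corollary \ref{cor:weil}). We do not know whether (b) extends to higher Artin stacks over excellent schemes, and we make no claim about arbitrary presentable linear categories.

Several other developments of Theorem \ref{thm:gro} are known. Kim \cite{Kim} proved adelic descent for localising invariants on Noetherian schemes of finite dimension. Brav and Konovalov \cite{BK} proved a version for solid quasi-coherent sheaves on schemes of finite type over $\Zb$. Balchin and Greenlees \cite{BG} built adelic models for tensor-triangulated categories with finite-dimensional Noetherian spectrum. Each of these results decomposes a given category or invariant, whereas Theorem \ref{thm:cat} also constructs categories from adelic data. Glueing along a single closed subset was studied by Bhatt \cite{Bha} and by Hall and Rydh \cite{HR}, whose theorems we use. Binda and Porta \cite{BP} study related glueing problems for the Brauer group.

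Our starting point is that $\Ab_X^\bullet$ is the standard resolution of a monad, like the Godement resolution. It therefore splits after completion at any point, which refines the contraction at generic points used in \cite{Gro}. To pass from local rings to open subsets in infinite dimension, we show that over an affine scheme every adelic descent datum in homotopy categories lifts to a coherent one. Objects are then extended across closed subsets by Thomason's method \cite{TT}, as in \cite{Gro} and in To\"en's glueing of compact generators \cite{Toe}.

\section{Ad\`eles as a standard resolution}

Throughout, $X$ is a Noetherian scheme, and products of schemes are taken over $X$ unless indicated otherwise. For $x\in X$ we write $(\Oo_x,\mf_x,\kappa(x))$ for the local ring, $X_{(x)}$ for its spectrum, and $X_{(x)}^\circ$ for the punctured spectrum.

\subsection{A comonad on flat schemes}

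\begin{definition}
Let $\Fl_X$ be the category of flat qcqs $X$-schemes with affine fibres. For $Y\in\Fl_X$ and $x\in X$ we put
$$\Lambda_x(Y)=\varprojlim_r\Oo(Y\times\Spec\Oo_x/\mf_x^r),\qquad \widehat Y_x=\Spec\Lambda_x(Y).$$
\end{definition}

The category $\Fl_X$ is closed under products. It contains the open subschemes of $X$ and of $X_{(x)}$, and all affine schemes flat over $X$. The schemes $Y\times\Spec\Oo_x/\mf_x^r$ are thickenings of a fibre, hence affine. By \cite[Tags 09B8 and 0912]{Stacks}, $\Lambda_x(Y)$ is flat over $\Oo_x$ and $\mf_x$-adically complete, its reductions modulo $\mf_x^r$ are the terms of the limit, and the limit commutes with tensoring by finite $\Oo_x$-modules.

We use two theorems of Bhatt \cite[Theorems 1.1 and 1.3]{Bha}. For a qcqs algebraic space $M$, an $I$-adically complete ring $B$, and any family of rings $B_i$, one has
\begin{equation}\label{eq:bhatt}
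M(B)=\varprojlim_r M(B/I^r),\qquad M\Bigl(\prod_iB_i\Bigr)=\prod_iM(B_i).
\end{equation}
Let $\Cpl_X$ be the opposite of the category of families $B=(B_x)_{x\in X}$, where $B_x$ is a flat, $\mf_x$-adically complete $\Oo_x$-algebra. By \eqref{eq:bhatt}, $\Pi(B)=\Spec\prod_xB_x$ is an $X$-scheme. It is flat: partition $X$ into finitely many subsets, each contained in an affine open, and recall that products of flat modules over a Noetherian ring are flat. For $Y\in\Fl_X$, \eqref{eq:bhatt} gives
$$\mathrm{Hom}_X(\Pi(B),Y)=\prod_x\varprojlim_r\mathrm{Hom}_X(\Spec B_x/\mf_x^rB_x,Y)=\prod_x\mathrm{Hom}_{\Oo_x}(\Lambda_x(Y),B_x).$$
So $\Pi\colon\Cpl_X\to\Fl_X$ is left adjoint to $\Lambda=(\Lambda_x)_x$.

\begin{definition}
Let $T=\Pi\Lambda$ be the resulting comonad on $\Fl_X$. We denote by $Y_\bullet\to Y$ its standard resolution, with $Y_n=T^{n+1}Y$.
\end{definition}

Recall that an augmented simplicial object is \emph{split} if it has extra degeneracies. Every presheaf sends such an object to a limit diagram \cite[Lemma 6.1.3.16]{HTT}.

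\begin{lemma}\label{lem:split}
For $Y\in\Fl_X$ and $x\in X$, the augmented simplicial scheme $\widehat{(Y_\bullet)}_x\to\widehat Y_x$ is split. Hence so are its base changes, in particular the fibre of $Y_\bullet\to Y$ over $x$. Moreover, $(TY)_\bullet\to TY$ is split.
\end{lemma}

\begin{proof}
The unit of the adjunction provides extra degeneracies for $\Lambda(Y_\bullet)\to\Lambda(Y)$, and for $(\Pi B)_\bullet\to\Pi B$.
\end{proof}

\begin{lemma}
We have $X_\bullet=\Spec\Ab_X^\bullet$.
\end{lemma}

\begin{proof}
For a quasi-coherent sheaf $\mathcal F$ on $X$, write $\Gamma(Y,\mathcal F)$ for the sections of its pullback to $Y$. This functor commutes with filtered colimits. Let $j_{rx}\colon\Spec\Oo_x/\mf_x^r\to X$ be the natural map. Tensoring with a finitely presented module commutes with products, so for coherent $\mathcal F$ we have
$$\Gamma(TY,\mathcal F)=\prod_x\Lambda_x(Y)\otimes_{\Oo_x}\mathcal F_x=\prod_x\varprojlim_r\Gamma(Y,j_{rx*}j_{rx}^*\mathcal F).$$
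For $Y=X,X_0,X_1,\dots$ this is the recursion which defines the ad\`eles \cite[Definition 1.4]{Gro}. (That recursion restricts the inner term to chains of specialisations of $x$. This makes no difference for a sheaf supported on $\overline{\{x\}}$.) Hence $\Oo(X_n)=\Ab_X^n$.

This ring embeds into the product of its local factors, the iterated completed localisations along chains of points, and Beilinson's structure maps are induced by those of the local factors \cite[Theorem 2.4.1]{Hub}. There a co-face inserts a completed localisation, and a co-degeneracy cancels a repeated one. The structure maps of $X_\bullet$ have the same description.
\end{proof}

If $X=\Spec R$, then $\Ab_X^0$ is faithfully flat over $R$. Beilinson's resolution theorem \cite[Theorem 4.1.1]{Hub} says that for every $R$-module $N$,
\begin{equation}\label{eq:bei}
H^0(N\otimes_R\Ab_X^\bullet)=N,\qquad H^s(N\otimes_R\Ab_X^\bullet)=0\quad(s>0).
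\end{equation}

\subsection{Formal glueing}

Let $Z\subset X$ be a closed subscheme with complement $U$, and let $Y'\to Y$ be a morphism in $\Fl_X$ which is an isomorphism over $Z$. We call
\begin{equation}\label{eq:square}
\begin{CD}Y'\times U@>>>Y'\\ @VVV @VVV\\ Y\times U@>>>Y\end{CD}
\end{equation}
a \emph{glueing square}. Since $Y$ and $Y'$ are flat over $X$, the morphisms $Y'\to Y$ and $Y\times Z\to Y$ are tor-independent. Therefore the quasi-coherent derived $\infty$-category $\D(-)$ sends \eqref{eq:square} to a cartesian square \cite[Theorem 1.4]{Bha}, and \eqref{eq:square} is a pushout of algebraic spaces \cite[Theorem E]{HR}.

\begin{definition}\label{def:glue}
Let $F$ be a presheaf on $\Fl_X$, or on the objects of $\Fl_X$ over a fixed one. Put $F^{\ad}(Y)=|F(Y_\bullet)|$. We call $F$ \emph{additive} if it sends finite disjoint unions to products.
\begin{itemize}
\item[(a)] $F$ satisfies \emph{adelic descent} if it is additive and $F\to F^{\ad}$ is an equivalence.
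\item[(b)] $F$ satisfies \emph{formal glueing} if it is additive and sends glueing squares to cartesian squares.
\item[(c)] $F$ is \emph{continuous} if $\colim_{V\ni x}F(Y\times V)\simeq F(Y\times X_{(x)})$ for all $Y$ and $x$, where $V$ runs through the open neighbourhoods of $x$.
\end{itemize}
\end{definition}

Formal glueing includes the Mayer--Vietoris property for the preimages of two open subsets of $X$.

\begin{lemma}\label{lem:converse}
If $F$ is additive, then $F^{\ad}$ satisfies formal glueing.
\end{lemma}

\begin{proof}
The functor $T$ preserves finite disjoint unions. In \eqref{eq:square} we have $\Lambda_x(Y)=\Lambda_x(Y')$ for $x\in Z$. With $P=\Spec\prod_{x\in Z}\Lambda_x(Y)$ we obtain $Y_n=T^nP\sqcup(Y\times U)_n$ and $Y'_n=T^nP\sqcup(Y'\times U)_n$. An additive presheaf sends such a square to a cartesian one, and we may pass to the limit over $n$.
\end{proof}

\begin{lemma}\label{lem:local}
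If $F$ satisfies formal glueing, then for all $Y$ and $x$ the square
$$\begin{CD}F(Y\times X_{(x)})@>>>|F(Y_\bullet\times X_{(x)})|\\ @VVV @VVV\\ F(Y\times X_{(x)}^\circ)@>>>|F(Y_\bullet\times X_{(x)}^\circ)|\end{CD}$$
is cartesian.
\end{lemma}

\begin{proof}
The maps $\widehat{(Y_n)}_x\to Y_n\times X_{(x)}$ are isomorphisms over $\overline{\{x\}}$. Apply $F$ to the associated glueing squares and take the limit over $n$. By Lemma \ref{lem:split}, this exhibits the right vertical arrow as a base change of $F(\widehat Y_x)\to F(\widehat Y_x\times X_{(x)}^\circ)$. The left vertical arrow is compatibly a base change of the same map.
\end{proof}

\section{Adelic descent for linear categories}

\subsection{Recollection}

For $C\in\St(Y)$ and $S\to Y$ we write $C_S=C\otimes_{\Perf(Y)}\Perf(S)$. The presheaf $\St$ satisfies Zariski descent on qcqs schemes; see \cite[Section 2]{BP}, which builds on \cite{Toe} and \cite{SAG}. We also need three standard facts about $C\in\St(Y)$, for $Y=\Spec B$ affine.

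\begin{itemize}
\item[(L1)] For $E\in C$ and $N\in\Ind C$, the complex $\Hom(E,N)\in\D(B)$ commutes with derived base change along any $B\to B'$. The image of $C$ generates $C_{\Spec B'}$ as a thick subcategory.
\item[(L2)] If $Y\in\Fl_X$, then $S\mapsto C_S$ is continuous and satisfies formal glueing. Continuity follows from that of $\Perf$ \cite[Proposition 3.20]{TT}. For glueing, $\Ind C$ is a dualisable $\D(B)$-module, so $\Ind C_S=\Ind C\otimes_{\D(B)}\D(S)$ sends glueing squares to cartesian squares. An object of such a fibre product is compact if and only if its images are.
\item[(L3)] If $U\subset Y$ is a quasi-compact open and $E\in C_U$, then $E\oplus\Sigma E$ is the restriction of an object of $C$. This is the Thomason--Neeman localisation theorem \cite{TT,Nee2}.
\end{itemize}

For an open $V\subset X$, the simplicial scheme $V_\bullet$ is the same whether formed in $\Fl_X$ or in $\Fl_V$. By Zariski descent and Lemma \ref{lem:converse}, both sides of Theorem \ref{thm:cat} have the Mayer--Vietoris property for open subsets of $X$. \emph{We may therefore assume that $X=\Spec R$ is affine}, and do so until the end of the proof. We will use Neeman's theorem that the fields $\kappa(x)$ generate $\D(R)$ as a localising subcategory \cite[Theorem 2.8]{Nee1}. In particular, a complex $N$ with $N\otimes^L_R\kappa(x)=0$ for all $x$ is zero.

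\subsection{Descent data in homotopy categories}

Fix $C^\bullet\in|\St(X_\bullet)|$. For $W\in\Fl_X$ we define
$$\Cc(W)=|C^\bullet_{X_\bullet\times W}|,\qquad \Cc^{\ho}(W)=|\ho C^\bullet_{X_\bullet\times W}|,$$
where $\ho$ denotes the homotopy category. Thus $\Cc^{\ho}(W)$ is an ordinary category of descent data. By (L2), $\Cc$ has the Mayer--Vietoris property.

By Lemma \ref{lem:split}, the restriction of $C^\bullet$ to $\widehat{(X_\bullet)}_x$ is pulled back from a category $C_x\in\St(\widehat X_x)$. Applying (L2) in each degree and taking the limit, as in the proof of Lemma \ref{lem:local}, we find
\begin{equation}\label{eq:local}
\Cc(X_{(x)})\simeq C_x\times_{(C_x)_{\widehat X_x\times X_{(x)}^\circ}}\Cc(X_{(x)}^\circ).
\end{equation}

Call a co-simplicial $\Ab_X^\bullet$-module $M^\bullet$ \emph{induced} if it has the form $N\otimes_R\Ab_X^\bullet$. By \eqref{eq:bei}, this holds exactly when $H^0(M^\bullet)\otimes_R\Ab_X^\bullet\to M^\bullet$ is an isomorphism.

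\begin{lemma}\label{lem:induced}
Let $W\in\Fl_X$ be affine and $E,E'\in\Cc^{\ho}(W)$. Then $\pi_t\Hom(E^\bullet,E'^\bullet)$ is induced for every $t\in\Zb$.
\end{lemma}

\begin{proof}
The functor $-\otimes_R\Ab_X^\bullet$ is exact and fully faithful, and it preserves direct sums. So induced modules are closed under kernels, cokernels and direct sums. They are closed under extensions by the vanishing of $H^1$ in \eqref{eq:bei} and the five lemma.

The complexes $\Hom(E^n,E'^n)$ form a co-simplicial object of $\ho\D(R)$, with a compatible action of $\Ab_X^\bullet$. For $K\in\D(R)$ we thus have co-simplicial $\Ab_X^\bullet$-modules
$$\Phi_t(K)=\pi_t\bigl(K\otimes_R^L\Hom(E^\bullet,E'^\bullet)\bigr).$$
These functors send triangles to long exact sequences and preserve direct sums. Hence the complexes $K$ for which all $\Phi_t(K)$ are induced form a localising subcategory.

By (L1) and flatness, $\Phi_t(\kappa(x))$ is computed from the restrictions of $E$ and $E'$ to the fibre of $X_\bullet\times W$ over $x$. This fibre is split over $W_x=W\times\Spec\kappa(x)$. So the restrictions are pulled back from objects $e,e'$ of $\ho(C_x)_{W_x}$, and $\Phi_t(\kappa(x))=\pi_t\Hom(e,e')\otimes_R\Ab_X^\bullet$ is induced. By Neeman's theorem, $\Phi_t(R)$ is induced too.
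\end{proof}

\begin{proposition}\label{prop:rectify}
Let $W\in\Fl_X$ be affine.
\begin{itemize}
\item[(a)] For $E,E'\in\Cc(W)$, the map $\Hom_{\Cc(W)}(E,E')\otimes_R\Ab_X^n\to\Hom(E^n,E'^n)$ is an equivalence.
\item[(b)] The functor $\ho\Cc(W)\to\Cc^{\ho}(W)$ is an equivalence.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\Hom_{\Cc(W)}(E,E')=|\Hom(E^\bullet,E'^\bullet)|$. By Lemma \ref{lem:induced} and \eqref{eq:bei}, the $E_2$-page of the Bousfield--Kan spectral sequence is concentrated in co-simplicial degree $0$. The towers $\pi_t\Tot_s$ are therefore pro-constant, and
$$\pi_t\Hom_{\Cc(W)}(E,E')=H^0(\pi_t\Hom(E^\bullet,E'^\bullet)).$$
Together with Lemma \ref{lem:induced} this proves (a). The case $t=0$ is the full faithfulness in (b).

Now let $E\in\Cc^{\ho}(W)$. Let $L^n$ be the fibre over $E^n$ of the map of maximal groupoids $(C^n_{X_n\times W})^\simeq\to(\ho C^n_{X_n\times W})^\simeq$. These spaces form a co-simplicial space, and $|L^\bullet|$ is the space of lifts of $E$ to $\Cc(W)$. Each $L^n$ is simply connected, and for $k\ge2$ we have an isomorphism of co-simplicial abelian groups
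$$\pi_kL^\bullet\cong\pi_{k-1}\Hom(E^\bullet,E^\bullet).$$
The fibre of $\tau_{\le k}L^\bullet$ over a point of $|\tau_{\le k-1}L^\bullet|$ is a $k$-gerbe in the $\infty$-topos of co-simplicial spaces, banded by $\pi_kL^\bullet$. The obstruction to lifting the point thus lies in $H^{k+1}(\pi_kL^\bullet)$ \cite[Section 7.2.2]{HTT}. This group vanishes by Lemma \ref{lem:induced} and \eqref{eq:bei}. Starting from $|\tau_{\le1}L^\bullet|=*$ and lifting successively, we obtain a point of $\varprojlim_k|\tau_{\le k}L^\bullet|=|L^\bullet|$.
\end{proof}

\begin{corollary}\label{cor:spread}
For $V\subset X$ open and $x\in X$, we have $\colim_{V'\ni x}\Cc(V\cap V')\simeq\Cc(V\cap X_{(x)})$.
\end{corollary}

\begin{proof}
We may let $V'$ run through principal opens. Filtered colimits commute with finite limits, so the Mayer--Vietoris property reduces us to affine $V$. An exact functor is an equivalence if it is one on homotopy categories. By Proposition \ref{prop:rectify}(b) it thus suffices to treat $\Cc^{\ho}$. The limit of a co-simplicial diagram of ordinary categories is a finite limit, involving only degrees $\le2$. It therefore commutes with filtered colimits, and we conclude by (L2).
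\end{proof}

\subsection{Conclusion of the proof}

\begin{lemma}\label{lem:extend}
Let $W$ be an open subset of $X$, or one of the schemes $X_{(x)}$. Every object $E$ of $\Cc(W)$ is a direct summand of the restriction of an object of $\Cc(X)$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:spread} we may assume that $W$ is open. Choose an open $V\supset W$ which is maximal such that $E$ is a summand of the restriction of some $E_1\in\Cc(V)$. Suppose that $V\neq X$, and let $x$ be a generic point of $X\setminus V$. Then $V\cap X_{(x)}=X_{(x)}^\circ$.

By (L3) for $C_x$ and by \eqref{eq:local}, the restriction of $E_1\oplus\Sigma E_1$ to $X_{(x)}^\circ$ extends to an object of $\Cc(X_{(x)})$. By Corollary \ref{cor:spread}, the latter comes from some $E_2\in\Cc(V')$ with $x\in V'$. After shrinking $V'$, the same corollary gives $E_2\simeq E_1\oplus\Sigma E_1$ on $V\cap V'$. These objects glue to an object of $\Cc(V\cup V')$, contradicting maximality.
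\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
The symmetric monoidal functor $\St(X)\to|\St(X_\bullet)|$ has the right adjoint $C^\bullet\mapsto|C^\bullet|=\Cc(X)$. We first show that the co-unit is an equivalence. Since both sides are cartesian, it suffices to consider $\Cc(X)_{X_0}\to C^0$. This functor is fully faithful by Proposition \ref{prop:rectify}(a) and (L1). It remains to see that its image generates, that is, that an object $N\in\Ind C^0$ with $\Hom(E^0,N)=0$ for all $E\in\Cc(X)$ is zero.

Fix $x\in X$. Let $S$ be the fibre of $X_0$ over $x$, so that $C^0_S=(C_x)_S$. Let $K$ be the Koszul complex on generators of $\mf_x$, and let $e\in C_x$. The object $K\otimes e$ vanishes over $X_{(x)}^\circ$, so the pair $(K\otimes e,0)$ defines an object of $\Cc(X_{(x)})$ by \eqref{eq:local}. By Lemma \ref{lem:extend} it is a summand of the restriction of some $E\in\Cc(X)$. On $S$ the differentials of $K$ vanish. Hence $e_S$ is a summand of $E^0_S$, and $\Hom(e_S,N_S)=0$ by (L1). The objects $e_S$ generate $C^0_S$, so $N_S=0$.

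For any $E'\in C^0$ we now have $\Hom(E',N)\otimes_R^L\kappa(x)=0$ for all $x$, and therefore $\Hom(E',N)=0$. Thus $N=0$, and the co-unit is an equivalence.

By the triangle identity, the unit becomes an equivalence after base change to $X_0$. So it suffices to show that a morphism $f\colon C\to C'$ in $\St(X)$ is an equivalence if $f_{X_0}$ is. By (L1) and the faithful flatness of $\Ab_X^0$, the functor $f$ is fully faithful. If $N\in\Ind C'$ is right orthogonal to the image of $f$, then $N_{X_0}=0$ by (L1), and $N=0$ by faithful flatness. So $f$ is an equivalence.
\end{proof}

From now on $X$ is again an arbitrary Noetherian scheme.

\begin{corollary}\label{cor:cat}
\begin{itemize}
\item[(a)] For every qcqs $X$-scheme $Y$ we have $\St(Y)\simeq|\St(Y\times X_\bullet)|$ and $\Perf(Y)\simeq|\Perf(Y\times X_\bullet)|$.
\item[(b)] Smooth and proper linear categories over $X$ are equivalent to their descent data over $\Ab_X^\bullet$. The same holds for derived Azumaya algebras up to Morita equivalence.
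\end{itemize}
\end{corollary}

\begin{proof}
The category $\Perf(Y)$ is a commutative algebra in $\St(X)$, whose modules form $\St(Y)$. Its base change to $X_n$ is $\Perf(Y\times X_n)$ \cite[Section 9.4.2]{SAG}. This gives (a). The categories in (b) are the dualisable and the invertible objects of $\St$, respectively. Both properties are detected termwise in a limit of symmetric monoidal $\infty$-categories.
\end{proof}

By \cite{Toe}, derived Azumaya algebras on $X$ are classified by $H^1_{\text{\'et}}(X,\Zb)\times H^2_{\text{\'et}}(X,\mathbb{G}_m)$. So (b) gives an adelic description of these groups, including the non-torsion classes.

\section{Adelic descent and formal glueing}

In this section we prove Theorem \ref{thm:glue}. The proof applies equally to presheaves on the objects of $\Fl_X$ over a fixed one, and we will use the theorem in that form.

\subsection{Proof of the criterion}

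\begin{lemma}\label{lem:cont}
Let $F$ be additive and satisfy the hypotheses of Theorem \ref{thm:glue}. For every $Y$, the presheaf $W\mapsto|F(Y_\bullet\times W)|$ on $\Fl_X$ is continuous.
\end{lemma}

\begin{proof}
Totalisation commutes with filtered colimits of $n$-truncated spaces, which settles the truncated case. Suppose that $\dim X=d$. We have $T=T_0\sqcup\dots\sqcup T_d$, where $T_iY$ is the spectrum of the product of the $\Lambda_x(Y)$ with $\dim\overline{\{x\}}=i$.

Let $y$ be a point with $\dim\overline{\{y\}}\le i$. Base change to a thickening of $\overline{\{y\}}$ commutes with the product defining $T_iY$, since the ideal is finitely generated. It kills every factor with $x\neq y$, because such an $x$ does not lie in $\overline{\{y\}}$. Hence $T_jT_iY=\emptyset$ for $j<i$, and the co-multiplication $T_iY\to T_iT_iY$ is an isomorphism. It follows that
$$Y_n=\coprod_{0\le i_0\le\dots\le i_n\le d}T_{i_n}\cdots T_{i_0}Y,$$
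and that each degeneracy map sends a summand isomorphically to the summand obtained by repeating an index. Every sequence arises uniquely from a strictly increasing one by repetitions. So the $n$-th matching object of $F(Y_\bullet\times W)$ is the product of the factors whose index has a repetition. For $n>d$ these are all the factors. The totalisation therefore equals $\Tot_d$, which is a finite limit and commutes with filtered colimits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Adelic descent implies formal glueing by Lemma \ref{lem:converse}. Conversely, assume formal glueing, fix $Y$, and consider
$$\phi_W\colon F(Y\times W)\to|F(Y_\bullet\times W)|,\qquad W\in\Fl_X.$$
Both sides are continuous in $W$ and have the Mayer--Vietoris property.

Let $W$ be $X$ or the punctured spectrum of one of its local rings. \emph{We claim that $\phi_W$ is an equivalence, provided that $\phi_{X_{(x)}}$ and $\phi_{X_{(x)}^\circ}$ are equivalences for all $x\in W$.} Take a lifting problem for $\phi_W$ against $\partial\Delta^k\to\Delta^k$. For $W'\to W$, let $L(W')$ be the space of solutions of the restricted problem. Then $L$ is continuous and has the Mayer--Vietoris property. The spaces $L(\emptyset)$, $L(X_{(x)})$ and $L(X_{(x)}^\circ)$ are contractible.

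Choose a maximal open $V\subset W$ with $L(V)\ne\emptyset$, and a point $l\in L(V)$. If $V\neq W$, let $x$ be a generic point of $W\setminus V$, so that $V\cap X_{(x)}=X_{(x)}^\circ$. By continuity there are a neighbourhood $V'\subset W$ of $x$ and a point $l'\in L(V')$. After shrinking $V'$, the points $l$ and $l'$ become homotopic in $L(V\cap V')$. Then $L(V\cup V')\neq\emptyset$, a contradiction. So $V=W$, which proves the claim.

By Lemma \ref{lem:local}, $\phi_{X_{(x)}}$ is an equivalence as soon as $\phi_{X_{(x)}^\circ}$ is. Induction on the finite number $\dim\Oo_x$, using the claim, shows that both are equivalences for all $x$. A last application of the claim shows that $\phi_X$ is an equivalence.
\end{proof}

\subsection{Examples}

By mapping out of compact objects, Theorem \ref{thm:glue} extends to presheaves of spectra and of $\infty$-categories. In infinite dimension it applies to presheaves of co-connective spectra, and of $(n,1)$-categories.

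\begin{corollary}\label{cor:examples}
The following presheaves satisfy adelic descent on $\Fl_X$:
\begin{itemize}
\item[(a)] \'etale cohomology $R\Gamma_{\text{\'et}}(-,A)$ with coefficients in a torsion abelian group $A$;
\item[(b)] the $\infty$-category $\Perf(-)$;
\item[(c)] non-connective $K$-theory, if $\dim X<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
All three are continuous. \'Etale cohomology glues along squares with $Y$ and $Y'$ affine \cite[Corollary 1.17]{BM}. The general case follows by Zariski descent, since locally on $Y$ some affine open of $Y'$ contains $Y'\times Z$.

For (b), apply the theorem to complexes of tor-amplitude in $[a,b]$ and take the union over all $a$ and $b$. This subfunctor is truncated. It inherits continuity and formal glueing, because the condition on the amplitude is open and can be tested at residue fields.

For (c), a glueing square induces an equivalence between the categories of perfect complexes supported over $Z$. Formal glueing then follows from the localisation theorem \cite[Theorem 7.4]{TT}.
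\end{proof}

For $Y=X$, part (b) is Theorem \ref{thm:gro} once more, and part (c) is Kim's theorem \cite{Kim}.

\section{Maps to algebraic stacks}

\subsection{Algebraic spaces}

An arbitrary algebraic space is not continuous, so an additional argument is needed.

\begin{proposition}\label{prop:spaces}
Every algebraic space $M$ satisfies adelic descent on $\Fl_X$.
\end{proposition}

\begin{proof}
We know that $M$ satisfies formal glueing. We first prove that $M(Y)\to M(Y_0)$ is injective for all $Y$.

Suppose that $f,g\colon Y\to M$ agree on $Y\times X_{(x)}$. Choose an \'etale map $Q\to M$ and an \'etale cover $Y'\to Y$, with $Q$ and $Y'$ affine, such that $f$ lifts to $f'\colon Y'\to Q$. On $Y'\times X_{(x)}$ the map $f'$ also lifts $g$. As $Q\to M$ is locally of finite presentation, this lift extends to a lift $g'$ of $g$ on $Y'\times V$, for some neighbourhood $V$ of $x$. Since $X$ is Noetherian, we may take $V$ affine with $\Oo(V)\to\Oo_x$ injective. By flatness $\Oo(Y'\times V)\to\Oo(Y'\times X_{(x)})$ is injective. So $f'=g'$, and $f=g$ on $Y\times V$.

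For arbitrary $f,g\in M(Y)$, consider the presheaf on objects $S$ over $Y$ whose value is a point if $f|_S=g|_S$, and empty otherwise. It satisfies formal glueing, and it is continuous by the previous paragraph. Theorem \ref{thm:glue} now shows that $f|_{Y_0}=g|_{Y_0}$ implies $f=g$.

Next let $f_\bullet\in|M(Y_\bullet)|$. Say that $f_\bullet$ is effective over $W$ if its restriction to $Y_\bullet\times W$ comes from a map $Y\times W\to M$. Such a map is unique, since $T(Y\times W)\to Y\times W$ factors through $Y_0\times W$. Effectivity is therefore Zariski local on $W$. By Lemma \ref{lem:local}, effectivity over $X_{(x)}^\circ$ implies effectivity over $X_{(x)}$. By induction on $\dim\Oo_x$, it remains to show that effectivity spreads from $X_{(x)}$ to a neighbourhood $V$ of $x$.

The map $Y\times X_{(x)}\to M$ lifts, on an affine \'etale cover, to an affine scheme $Q$ \'etale over $M$. For small $V$ this cover extends to a qcqs \'etale cover $Y'\to Y\times V$. After shrinking $V$ again, the lift extends to a lift $Y_0\times_YY'\to Q$ of $f_0$ whose two pullbacks to $Y_1\times_YY'$ agree. The presheaf $S\mapsto\Oo(S\times_YY')$ on objects over $Y$ is continuous and satisfies formal glueing. By Theorem \ref{thm:glue}, our lift thus comes from a map $Y'\to Q$.

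Let $Y''=Y'\times_{Y\times V}Y'$. The two induced maps $Y''\to M$ agree on $Y_0\times_YY''$. So they agree on $TS$ for every affine open $S\subset Y''$, and they are equal by injectivity. Hence $Y'\to M$ descends to a map $Y\times V\to M$, which induces $f_\bullet$.
\end{proof}

Applying this to the algebraic spaces of isomorphisms between two objects of $\Yy(Y)$, we obtain Theorem \ref{thm:stacks}(a) in a stronger form.

\begin{corollary}\label{cor:ff}
For an algebraic stack $\Yy$ and $Y\in\Fl_X$, the functor $\Yy(Y)\to\Yy^{\ad}(Y)$ is fully faithful.
\end{corollary}

\subsection{Effectivity}

\subsubsection{Reduction to a flat descent datum}

Fix $y\in\Yy^{\ad}(X)$. Let $X^{[\bullet]}$ be the \v Cech nerve of the faithfully flat map $X_0\to X$. By Lemma \ref{lem:split} we have $\Yy(X_0)\simeq\Yy^{\ad}(X_0)$. By Corollary \ref{cor:ff}, the restrictions of $y$ to the schemes $X^{[k]}$ therefore define a flat descent datum $\delta\in|\Yy(X^{[\bullet]})|$.

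The right adjoint $\Lambda$ preserves products, and $\Lambda(X_0)\to\Lambda(X)$ has a section. So $\Lambda(X^{[\bullet]})\to\Lambda(X)$ is split, and so is its image under each $T^n\Pi$. This gives $\Yy^{\ad}(X)\simeq|\Yy^{\ad}(X^{[\bullet]})|$. Hence \emph{$y$ comes from $\Yy(X)$ as soon as $\delta$ does.}

Say that $\delta$ is \emph{effective over} an $X$-scheme $S$ if its pullback to $S\times X^{[\bullet]}$ comes from $\Yy(S)$. Algebraic spaces are fpqc sheaves \cite[Tag 0APL]{Stacks}, so a solution is unique up to unique isomorphism. Effectivity is therefore local for the smooth topology. It holds over every scheme which maps to $X_0$, in particular over $\widehat\Oo_x$.

Choose a smooth map $V\to\Yy$, with $V$ affine, such that $W_0=X_0\times_\Yy V\to X_0$ is surjective. The datum $\delta$ identifies the two pullbacks of $W_0$ to $X^{[1]}$ with one algebraic space $W_1$. For an $X$-scheme $S$, let $\Ww(S)$ be the equaliser of
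$$\mathrm{Hom}_{X_0}(S\times X_0,W_0)\rightrightarrows\mathrm{Hom}_{X^{[1]}}(S\times X^{[1]},W_1).$$
This functor has the following properties.
\begin{itemize}
\item[(W1)] If $\Ww(S)\ne\emptyset$, then $\delta$ is effective over $S$. Indeed, an element of $\Ww(S)$ descends to a map $S\to V$.
\item[(W2)] If $\delta$ is effective over $S$, then $\Ww|_S=S\times_\Yy V$ is a smooth surjective algebraic space over $S$. It is quasi-separated over $S$ if the diagonal of $\Yy$ is quasi-separated.
\item[(W3)] $\Ww$ sends cofiltered limits of affine schemes to colimits, because $W_0$ and $W_1$ are locally of finite presentation over their bases.
\end{itemize}
Suppose that $\delta$ is effective over a cofiltered limit $S=\varprojlim S_i$ of affine $X$-schemes. By (W2), $\Ww$ has a point on an affine \'etale cover of $S$. By (W3) it has one on an \'etale cover of some $S_i$. Thus \emph{$\delta$ is effective over some $S_i$.} In particular, effectivity over $\Oo_x$, or over its strict henselisation, implies effectivity over a neighbourhood of $x$.

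\subsubsection{Approximation}

The next lemma is the only place where we need Bhatt's theorem for algebraic spaces rather than schemes. It is a variant of the left Kan extension property of smooth stacks in \cite[Appendix A]{EHKSY}.

\begin{lemma}\label{lem:factor}
Let $M$ be a smooth quasi-separated algebraic space over a ring $B$. Every $B$-morphism $\Spec B'\to M$ factors through a smooth affine $B$-scheme.
\end{lemma}

\begin{proof}
We may assume that $M$ is quasi-compact, hence of finite presentation. By Noetherian approximation we may assume that $B$ is of finite type over $\Zb$, and that $B'=B[u_1,\dots,u_n]/I$. Smoothness lets us lift the given point successively modulo all powers of $I$. By \eqref{eq:bhatt} it lifts to the $I$-adic completion of $B[u_1,\dots,u_n]$. This completion is regular over the excellent ring $B$, so it is a filtered colimit of smooth $B$-algebras by Popescu's theorem \cite[Tag 07GC]{Stacks}. The lift factors through one of them.
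\end{proof}

\begin{lemma}\label{lem:approx}
Assume that $\Yy$ has quasi-separated diagonal. Let $B$ be a strictly henselian Noetherian local ring over $X$, let $t$ be a non-unit, and let $B'$ be the $t$-adic completion. If $\delta$ is effective over $B[1/t]$ and over $B'$, then it is effective over $B$.
\end{lemma}

\begin{proof}
The ring $B'$ is strictly henselian. By (W2) there are an affine scheme $Q$, \'etale over $\Ww|_{B'}$, and a point $q\in Q(B')$. By Lemma \ref{lem:factor} there are a smooth affine $B[1/t]$-scheme $P$, a map $P\to\Ww|_{B[1/t]}$, and a point $p\in P(B'[1/t])$ with the same image in $\Ww$ as $q$. Put
$$E=P_{B'[1/t]}\times_{\Ww|_{B'}}Q.$$
The projection $E\to P_{B'[1/t]}$ is \'etale, separated and quasi-compact, so $E$ is quasi-affine. It has the $B'[1/t]$-point $e=(p,q)$. Finitely many functions $g_i$ with affine non-vanishing loci cover $E$. Writing $1=\sum a_ie^*g_i$ with $a_i\in B'[1/t]$, we may replace $E$ by the affine open where $\sum a_ig_i$ is invertible.

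Give the $B'[1/t]$-points of $P$, $Q$ and $E$ their $t$-adic topologies. We have three facts.
\begin{itemize}
\item[(i)] The image of $P(B[1/t])$ is dense in $P(B'[1/t])$. This is Elkik's approximation theorem for smooth affine schemes, in the form \cite[Proposition 5.4.21]{GR}. We apply it to the quotient of $B$ by its $t$-power torsion, which is henselian along $t$.
\item[(ii)] The map $E(B'[1/t])\to P(B'[1/t])$ is a local homeomorphism. This is Newton's iteration, applied to a presentation of $E$ over $P_{B'[1/t]}$ with invertible Jacobian.
\item[(iii)] The image of $Q(B')$ is open in $Q(B'[1/t])$. Indeed, $t^nB'$ contains no non-zero $t$-power torsion for large $n$. So a point congruent modulo $t^n$ to a $B'$-point satisfies the equations of $Q$ already in $B'$.
\end{itemize}
Near $e$ we thus find a point of $E$ whose components come from $P(B[1/t])$ and $Q(B')$. This gives elements of $\Ww(B[1/t])$ and $\Ww(B')$ which agree over $B'[1/t]$.

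The map $B\to B'$ is flat and an isomorphism modulo $t$. The associated square is therefore a pushout of algebraic spaces, and it remains one after base change to $X_0$ and $X^{[1]}$ \cite[Theorem E]{HR}. So the two elements glue to an element of $\Ww(B)$, and (W1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stacks}(b)]
Suppose that $\Oo_x\to\widehat\Oo_x$ is regular. By Popescu's theorem, $\widehat\Oo_x$ is a filtered colimit of smooth $\Oo_x$-algebras, and $\delta$ is effective over one of them. That algebra is faithfully flat over $\Oo_x$, as it maps to $\widehat\Oo_x$. So $\delta$ is effective over $\Oo_x$, and hence near $x$.

Suppose instead that the diagonal is quasi-separated. By induction on $\dim\Oo_x$ we may assume that $\delta$ is effective over $X_{(x)}^\circ$. As in \cite[Section 2.2]{BC}, we complete along one element at a time. Let $t_1,\dots,t_k$ generate $\mf_x$. Let $B_0$ be the strict henselisation of $\Oo_x$, and $B_i$ the $t_i$-adic completion of $B_{i-1}$. These rings are Noetherian and strictly henselian.

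The ring $B_k$ is the completion of $B_0$, so it is an $\widehat\Oo_x$-algebra, and $\delta$ is effective over it. Each $\Spec B_{i-1}[1/t_i]$ maps to $X_{(x)}^\circ$, so $\delta$ is effective over it as well. By Lemma \ref{lem:approx} and descending induction on $i$, $\delta$ is effective over $B_0$, and hence near $x$.
\end{proof}

\subsection{Torsors}

For a group scheme $G$ over $X$, let $G(\Ab_X^1)^{\mathrm{cocycle}}$ be the set of $g\in G(\Ab_X^1)$ with $g_{02}=g_{01}g_{12}$ in $G(\Ab_X^2)$.

\begin{corollary}\label{cor:weil}
Let $G$ be a flat group scheme locally of finite type over $X$. Then $BG(X)\simeq|BG(\Ab_X^\bullet)|$. If $G$ is smooth of finite type, the $G$-torsors having a rational point in every fibre form the groupoid $[G(\Ab_X^1)^{\mathrm{cocycle}}/G(\Ab_X^0)]$.
\end{corollary}

\begin{proof}
The scheme $G$ is locally Noetherian, hence quasi-separated, so Theorem \ref{thm:stacks}(b) applies to $BG$. The quotient groupoid consists of those descent data whose torsor on $X_0$ is trivial. If $G$ is smooth of finite type, a torsor has an $\Ab_X^0$-point exactly when it has a point over each $\kappa(x)$, by Hensel's lemma and \eqref{eq:bhatt}.
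\end{proof}

\section{Where adelic descent fails}

\subsection{A stack whose diagonal is not quasi-separated}

\begin{proof}[Proof of Theorem \ref{thm:stacks}(c)]
Heitmann \cite{Hei} proved that a complete Noetherian local ring of depth at least $2$, in which no non-zero integer is a zero-divisor, is the completion of a Noetherian local factorial domain. Apply this to $\mathbb{C}[[u,v,w]]/(uvw)$ and henselise. We obtain a normal, strictly henselian $\mathbb{Q}$-algebra $R$ of dimension $2$ with $\widehat R=\mathbb{C}[[u,v,w]]/(uvw)$. Let $X=\Spec R$, and let $U$ and $\widehat U$ be the punctured spectra of $R$ and $\widehat R$.

As $U$ is normal, $H^1_{\text{\'et}}(U,\Zb)=0$. The scheme $\widehat U$ is a cycle of three irreducible components, any two of which meet in one point. It therefore carries a non-trivial $\Zb$-torsor $c$. Local cohomology is unchanged by completion, so $H^1(U,\Oo)=H^1(\widehat U,\Oo)$. The $\mathbb{G}_a$-torsor induced by $c$ is thus the pullback of a $\mathbb{G}_a$-torsor $L$ on $U$.

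Let $G$ be the smooth group algebraic space $\mathbb{G}_a/\Zb$ over $\mathbb{Q}$, and consider the $G$-torsor $L/\Zb$. The preimage in $L$ of any section of $L/\Zb$ is a $\Zb$-torsor, and there is a section $s$ over $\widehat U$ with preimage $c$. Use $s$ to identify $L/\Zb$ over $\widehat U$ with the restriction of the trivial torsor on $\Spec\widehat R$. By Lemma \ref{lem:converse}, this glueing datum defines an object of $BG^{\ad}(X)$.

Suppose that this object comes from a $G$-torsor on $X$. By Corollary \ref{cor:ff}, that torsor induces the glueing datum. It has a section $s_0$, because $R$ is strictly henselian. On $\widehat U$ the sections $s_0$ and $s$ differ by an element of $G(\widehat R)$, which lifts to $\mathbb{G}_a(\widehat R)$. Translation by the lift identifies $c$ with the pullback of the $\Zb$-torsor on $U$ defined by $s_0$. This contradicts $H^1_{\text{\'et}}(U,\Zb)=0$.
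\end{proof}

\subsection{The hypotheses of the glueing criterion}

\begin{example}\label{ex:cont}
Let $X=\Spec\Zb$. Let $F(Y)$ be a point if $Y[1/N]$ admits a map to $X_0$ for some $N\ge1$, and empty otherwise. This presheaf is additive and unchanged by inverting finitely many primes, so it satisfies formal glueing. We have $F^{\ad}(X)=*$. But $F(X)=\emptyset$, as there is no ring homomorphism $\mathbb{Q}\times\widehat\Zb\to\Zb[1/N]$.
\end{example}

For infinite dimension we use a variant of Nagata's construction of an infinite-dimensional Noetherian ring. For $n\ge1$, let $J_n$ be the complement of the incidence divisor in $\mathbb{P}^n\times(\mathbb{P}^n)^\vee$ over $\mathbb{C}$. It is an affine variety, and a bundle of affine spaces over $\mathbb{P}^n$.

\begin{lemma}\label{lem:nagata}
There is a Noetherian affine scheme $X$ which contains, for every $n\ge1$, a closed subscheme $Z_n\cong J_n\otimes_{\mathbb{C}}k_n$, where $k_n$ is a field.
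\end{lemma}

\begin{proof}
Put $B_n=\Oo(J_n)[t_n]$, and consider the domains $A=\bigotimes_nB_n$ and $A^{(n)}=\bigotimes_{m\ne n}B_m$. Let $k_n$ be the fraction field of $A^{(n)}$. Put $A_n=B_n\otimes k_n$ and $\bar A_n=A_n/(t_n)$. Let $S\subset A$ be the set of elements which are units in every $\bar A_n$, and let $R=S^{-1}A$.

We claim that an ideal $I\subset A$ with $I\bar A_n=\bar A_n$ for all $n$ meets $S$. Choose $0\neq g\in I$, involving only the factors $B_1,\dots,B_l$. For $n\le l$, clear denominators to find $f_n\in I$ whose image in $\bar A_n$ lies in $k_n^\times$. Choose $m\ge l$ such that these elements involve only $B_1,\dots,B_m$, and put $f_n=g$ for $l<n\le m$. Then
$$f=\sum_{n\le m}f_n\prod_{i\le m,\ i\ne n}t_i\in I$$
maps into $k_n^\times\subset\bar A_n$ for $n\le m$. In particular $f\neq0$, so $f\in k_n^\times$ for $n>m$ too. Thus $f\in S$.

The claim shows that $(g,t_n)R=R$ for $0\ne g\in A^{(n)}$. Hence $R/(t_n)=\bar A_n$. It also shows that every maximal ideal $\mf$ of $R$ has proper image in some $\bar A_n$, and so contains $t_n$. Then $\mf$ meets $A^{(n)}$ trivially, and $R_\mf$ is a localisation of the Noetherian ring $A_n$.

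Finally, let $I\subset A$ be an ideal and $0\neq g\in I$. Then $g$ is a unit in all but finitely many $A_n$. So finitely many elements of $I$ generate $IA_n$ for all $n$ at once. They generate $IR$ at every maximal ideal, hence globally. So $R$ is Noetherian, and we take $X=\Spec R$ and $Z_n=\Spec\bar A_n$.
\end{proof}

\begin{proposition}\label{prop:infinite}
For this $X$ there is a continuous presheaf of spectra $F$ on $\Fl_X$ which satisfies formal glueing, but for which $F(X)\to|F(X_\bullet)|$ is not an equivalence. Consequently the same holds for the presheaf of spaces $\Omega^\infty\Sigma^kF$, for some $k$.
\end{proposition}

\begin{proof}
By homotopy invariance, $K_0(Z_n)=\Zb[h]/(h^{n+1})$, where $h=1-[\Oo(1)]$. Let $F_n(Y)$ be the fibre of multiplication by $h^n$ on the spectrum $K(Y\times Z_n)$. As in Corollary \ref{cor:examples}(c), $F_n$ is continuous and satisfies formal glueing. The same is true for
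$$F=\bigoplus_{\mathbb{N}}\bigoplus_{n\ge1}F_n.$$
Let $Q_{n,s}$ be the cofibre of $F_n(X)\to\Tot_sF_n(X_\bullet)$, and put $G_s=\bigoplus_n\pi_0Q_{n,s}$.

Suppose that $F(X)\simeq|F(X_\bullet)|$. The functor $\Tot_s$ commutes with direct sums. So the Milnor sequence shows that $\varprojlim$ and $\varprojlim^1$ vanish on the tower $\bigoplus_{\mathbb{N}}G_s$. By Emmanouil's theorem \cite{Emm}, a tower of abelian groups is Mittag-Leffler if and only if $\varprojlim^1$ vanishes on the sum of countably many copies of it. Hence $(G_s)$ is Mittag-Leffler with limit zero, and $G_s\to G_0$ is zero for some $s$. Put $n=s+1$.

The map $X_0\to X$ factors through every finite open cover of $X$, so $\Oo(1)$ is trivial on $X_0\times Z_n$. Thus $h$ annihilates $K_*(X_j\times Z_n)$ for all $j$. The homotopy groups of the $j$-th layer of the $\Tot$-tower are subgroups of these. It follows that $h^n$ annihilates $\pi_*\Tot_sK(X_\bullet\times Z_n)$. The element $1$ therefore lifts to some $z\in\pi_0\Tot_sF_n(X_\bullet)$.

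By the choice of $s$, the image of $z$ in $\pi_0F_n(X_0)$ comes from $\pi_0F_n(X)$. This gives a class $c\in K_0(Z_n)$ with $h^nc=0$ which restricts to $1$ on the non-empty scheme $X_0\times Z_n$. Then $c$ has rank $1$, so $h^nc=h^n\neq0$. This is a contradiction.
\end{proof}

\end{document}
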